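# The Range of Validity of the Reinitialized GALI Method in Slowly Time-Dependent Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reinitialized Generalized Alignment Index (GALI) is used to detect chaotic epochs, and to estimate the fraction of chaotic orbits, in time-dependent galactic potentials. We determine when it is correct for analytic Hamiltonians with $N$ degrees of freedom whose parameters drift at a small rate $\varepsilon$. With threshold $\eta$, it separates the chaotic orbits of the frozen system from its KAM tori, with probability tending to one, in every time window satisfying $\ln(1/\eta)\ll\Delta t\ll\varepsilon^{-1}\ln^{-N}(1/\varepsilon)$. The upper limit is sharp. In a class of systems that are integrable at every instant, longer windows classify a fraction of orbits tending to one as chaotic. In these systems the index is reinitialized exactly once at each crossing of a sufficiently strong resonance. We find the joint limit law of the reinitialization times, which for $N=2$ is governed by the Farey fractions.

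## 1 Introduction

Chaotic and regular orbits are commonly distinguished through the evolution of deviation vectors, as in the computation of Lyapunov exponents (LEs) [1]. The index GALI$_k$ [2] is the volume spanned by $k$ normalized deviation vectors. In an autonomous system it decays exponentially on chaotic orbits, while for $k\le N$ it stays away from zero on $N$-dimensional tori.

Manos, Bountis and Skokos [3] adapted the method to a time-dependent (TD) barred galaxy. They restart the index whenever it falls below a threshold, and they estimate the chaotic fraction of an ensemble by counting the orbits that reach the threshold within a time window. They left open how the decay rates are related to the LEs in the TD case. The procedure has since been applied to other galactic models [4, 5, 6] and reviewed in [7]. In [6], the frozen system is proposed as a rule of thumb for the TD dynamics. The evidence in these works is numerical, and we know of no theorem saying when the classification is right.

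There is a reason for caution. Drifting frequencies cross resonances, and each crossing scatters the orbit [8, 9, 10]. A well-known heuristic estimate says that this stretches phase differences by a factor of order $\varepsilon^{-1/2}$ [10]. Repeated passages are treated rigorously in [11]. Deviation vectors may therefore align even when no frozen system is chaotic.

Here we replace the numerical criterion of [3] by theorems with a sharp range of validity. Write $L=\ln(1/\varepsilon)$.

- On chaotic orbits the first reinitialization time is given by the frozen LEs. On KAM tori it is typically at least of order $\varepsilon^{-1}L^{-N}$ (Theorem 1).
- In a class of instantaneously integrable systems it has exactly this order, and all successive reinitialization times have a joint limit law (Theorem 2).
- The estimate of the chaotic fraction is consistent for windows shorter than $\varepsilon^{-1}L^{-N}$, and fails in that class for longer ones (Theorem 3).

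We use classical averaging near invariant tori [12, 13] and the equidistribution of horospheres [14], which Marklof has applied to minimal resonance orders [15]. The new ingredient is the control of deviation vectors through resonances whose order grows like $L$.

Section 2 describes the systems, and section 3 the GALI procedure and three lemmas. Section 4 contains the theorems and their proofs, and section 5 our conclusions.

## 2 The model Hamiltonians

We consider $H(X,\tau)$, where $X$ is a phase point, $N\ge2$, and $\tau=\varepsilon t$ is the slow time. We assume that $H$ is real analytic near the orbits under study. The *frozen system* is $H(\cdot,0)$. In [3], $\tau$ corresponds to the mass transferred to the bar.

Fix $2\le k\le N$. The *chaotic set* $\mathcal C$ consists of the points whose frozen orbit is bounded, is regular in the sense of Oseledets, and has LEs $\lambda_1\ge\lambda_2\ge\dots$ with
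$$\Sigma_k=\sum_{i=2}^k(\lambda_1-\lambda_i)>0 .$$
Since $\lambda_N=0$ on almost every bounded orbit, for $k=N$ this is the usual condition $\lambda_1>0$.

The *regular set* $\mathcal R$ is a measurable union of KAM tori. Near each of them there are analytic canonical coordinates in which
$$H(\cdot,0)=\text{const}+\omega\cdot I+O(|I|^2),$$
with $\omega$ Diophantine and the average over $\varphi$ of $\partial_I^2H$ at $I=0$ invertible. For ensembles we assume:

**(H0)** The tori of $\mathcal R$ whose frequencies lie in any given null set fill a null set.

This holds for the families given by the KAM theorem [16].

To test sharpness we use systems that are integrable for every $\tau$. In analytic, $\tau$-dependent action-angle variables such a system has the Hamiltonian
$$h(I,\tau)+\varepsilon f(I,\varphi,\tau),\qquad f=\sum_{n\in\mathbb Z^N}f_n(I,\tau)e^{in\cdot\varphi},\tag{1}$$
where $f$ comes from the time dependence of the coordinates. Put $\omega=\partial_Ih$ and $\dot\omega=\partial_\tau\omega$. We assume:

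**(H1)** The matrix $\partial_I^2h(I,0)$ is invertible, and $\omega(I,0)$ and $\dot\omega(I,0)$ are not parallel for almost every $I$.

**(H2)** There are norms $\sigma_I$ on $\mathbb R^N$, continuous in $I$, such that
$$\ln|f_n(I',\tau)|\le-\sigma_I(n)+o(|n|)\quad\text{as } |n|\to\infty,\ (I',\tau)\to(I,0),$$
for complex $(I',\tau)$, with equality for real $(I',\tau)$.

For example, take any norm $\sigma$, and let $f(q)=\sum_n e^{-\sigma(n)}\cos(n\cdot q)$ and $h=\frac12|I|^2+\tau I_1$. The Hamiltonian $h(p-\tau\nabla f(q),\tau)$ takes the form (1) under the generating function $I\cdot q+\tau f(q)$, and it satisfies (H1) and (H2).

## 3 Methods

### 3.1 The reinitialized GALI

For deviation vectors $\mathbf w_1,\dots,\mathbf w_k$ we set
$$\mathrm{GALI}_k=\frac{\|\mathbf w_1\wedge\dots\wedge\mathbf w_k\|}{\|\mathbf w_1\|\cdots\|\mathbf w_k\|}.$$
At $t_0=0$ we choose a uniformly distributed orthonormal $k$-frame. Whenever the index reaches $\eta$, we choose a new independent frame. Let $t_1<t_2<\dots$ be these *reset times*. Their differences are the times $t_d$ of [3].

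All limits are taken as $\varepsilon\to0$, with
$$\eta\to0,\qquad \ln(1/\eta)=o(L).\tag{2}$$
The threshold may tend to zero arbitrarily slowly.

The positive constants $C,c,b$ do not depend on $\varepsilon$, and $b$ may be decreased from line to line. We write $x\lesssim y$ for $x\le\varepsilon^{-o(1)}y$. Thus powers of $L$ and of $1/\eta$ are $\lesssim1$.

### 3.2 Averaging

Fix $s_0,\nu>0$, let $L^{-\nu}\le r\le1$, and define the complex domains
$$D_\rho=\{|I-I_0|<\rho r,\ |\tau|<\rho r,\ |\mathrm{Im}\,\varphi|<\rho s_0\}.$$
Let $K=C_1L$, with $C_1$ large in terms of $s_0$. For a function $P$, let $P_0$, $P_R$ and $P_{>K}$ be the parts of its Fourier series with $n=0$, $n\in R$ and $|n|>K$.

**Lemma 1.** *Let $R=-R\subset\{0<|n|\le K\}$ and $\frac34\le\rho\le1$. Let $g(I,\tau)$ and $P(I,\varphi,\tau)$ be real analytic on $D_\rho$. Suppose that $|P|\le\mu$ there, and that $|n\cdot\partial_Ig|\ge L^{-\nu}$ for all $0<|n|\le K$ outside $R$. There is $C_0=C_0(N,\nu)$ with the following property. If $\mu\le L^{-2C_0}$ and $\varepsilon$ is small, a $\tau$-dependent canonical map $D_{\rho-L^{-2}}\to D_\rho$, within $L^{C_0}\mu$ of the identity in $C^1$, transforms $g+P$ into*
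$$g+P_0+P_R+P_{>K}+P_+,\qquad |P_+|\le L^{C_0}\mu(\mu+\varepsilon).$$
*Moreover $|P_{>K}|\le\varepsilon^4$ on $D_{5/8}$.*

*Proof.* Use the time-one map, at fixed $\tau$, of
$$\chi=\sum_{0<|n|\le K,\ n\notin R}\frac{P_ne^{in\cdot\varphi}}{i\,n\cdot\partial_Ig}.$$
We have $|\chi|\le(2K+1)^NL^\nu\mu$. By Cauchy's estimates, each derivative costs at most $CL^{\nu+2}$. The first-order change of $g$ cancels the harmonics appearing in $\chi$. The remaining changes of $g+P$ are bounded by a power of $L$ times $\mu^2$. The time dependence of the map adds a term bounded by $\varepsilon\sup|\partial_\tau\chi|$. Finally, on $D_{5/8}$ we have $|P_{>K}|\le\sum_{|n|>K}e^{-|n|s_0/8}\le\varepsilon^4$. ∎

### 3.3 The variational equations

Put $u=\varepsilon\,\delta\varphi$ and $v=\delta I$, and let a prime denote $d/d\tau$. The variational equations become
$$u'=Av+Eu,\qquad v'=Bu-E^{T}v,$$
$$A=H_{II},\qquad E=\varepsilon^{-1}H_{I\varphi},\qquad B=-\varepsilon^{-2}H_{\varphi\varphi}.$$
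Let $G'=B$ on an interval, and put $w=v-Gu$. Then
$$u'=Aw+(AG+E)u,\qquad w'=-(GA+E^T)w-(GAG+GE+E^TG)u .$$
If $|A|\le C$ and $|G|+|E|\le m(\tau)$, it follows that
$$|u'-Aw|\le Cm|u|,\qquad |w'|\le C(m|w|+m^2|u|).\tag{3}$$

**Lemma 2.** *Let (3) hold on an interval $[a,a']$ of length at most $1$, and put $S(\tau)=\int_a^\tau A$.*

*(i) Let $\ell(\tau)=\ell_0+\tau-a$ with $\ell_0>0$, and $Y=|w(a)|+|u(a)|/\ell_0$. If $\zeta=\int_a^{a'}(m+m^2\ell)$ is small, then*
$$|w-w(a)|\le C\zeta Y,\qquad |u-u(a)-Sw(a)|\le C\zeta Y\ell .$$

*(ii) Let $Y=|w(a)|+|u(a)|$. If $\zeta=\int_a^{a'}\big(m+m^2(a'-\tau)\big)d\tau$ is small, then*
$$|u-u(a)-Sw(a)|\le C\zeta Y,\qquad |w|\le CY\Big(1+\int_a^{a'}m^2\Big).$$

*Proof.* (i) Integrating (3) gives both inequalities with $Y$ replaced by $Y^*=\sup(|w|+|u|/\ell)$. Hence $Y^*\le CY+C\zeta Y^*$, so $Y^*\le CY$.

(ii) Let $U=\sup|u|$. Gronwall's inequality gives
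$$|w(\tau)-w(a)|\le C\zeta|w(a)|+CU\int_a^\tau m^2 .$$
Insert this in the first inequality of (3), integrate, and exchange the order of integration. This gives $|u-u(a)-Sw(a)|\le C\zeta(|w(a)|+U)$. Hence $U\le CY$, and both claims follow. ∎

**Lemma 3.** *Use coordinates $(I,\varphi)$ whose Jacobian and its inverse are bounded. Suppose that the $\delta I$-components of an orthonormal $k$-frame form a matrix with smallest singular value at least $\gamma\in(0,1]$. Suppose that after a time $t$ each vector has become*
$$(\delta\varphi,\delta I)=(\delta\varphi_0+t\bar A\,\delta I_0,\ \delta I_0)+o\big(\gamma^2(1+t)\big),\tag{4}$$
*where $\bar A$ and $\bar A^{-1}$ are bounded. Then $\mathrm{GALI}_k\ge c\gamma^{2k}$ at that time.*

*Proof.* For a linear combination with unit coefficient vector, the main term of (4) has length at least $\max(\gamma,c\gamma t-C)\ge c\gamma^2(1+t)$. The volume of the frame is therefore at least $(c\gamma^2(1+t))^k$. Each vector has length at most $C(1+t)$. ∎

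## 4 Results

### 4.1 Orbits of a system with mixed phase space

Let $\alpha(K)=\min_{0<|n|\le K}|n\cdot\omega|$.

**Theorem 1.** *The following hold for almost every initial frame.*

*(a) If $X\in\mathcal C$, then $t_1/\ln(1/\eta)\to1/\Sigma_k$.*

*(b) If $X$ lies on a KAM torus with frequency $\omega$, there are $c_1,C_1>0$, depending on the torus, such that for small $\varepsilon$*
$$t_1>\frac{c_1\,\alpha(C_1L)}{\varepsilon L}.$$

*Proof.* (a) In the frozen system, for almost every frame, each vector grows at the rate $\lambda_1$ and the volume at the rate $\lambda_1+\dots+\lambda_k$ [1]. Thus $t^{-1}\ln\mathrm{GALI}_k\to-\Sigma_k$.

By Gronwall's inequality, the TD and frozen deviation vectors differ by at most $C\varepsilon e^{Ct}$, and their lengths are at least $e^{-Ct}$. For $t=O(\ln(1/\eta))$, condition (2) shows that the two indices differ by $\varepsilon^{1-o(1)}=o(\eta)$. This proves (a).

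(b) Expand $H$ in powers of $(I,\tau)$. Since $\omega$ is Diophantine, finitely many Birkhoff steps remove the angles degree by degree. The step of degree one is a translation $I\mapsto I-\tau\nabla\chi(\varphi)$. For any fixed $M$ we obtain
$$H=g(I,\tau)+O\big((|I|+|\tau|)^M+\varepsilon\big),$$
where $\partial_Ig(0,0)=\omega$ and $\partial_I^2g(0,0)$ is the invertible averaged Hessian. At $\tau=0$ these steps preserve the torus $I=0$.

Take $I_0=0$, $R=\emptyset$ and $r=c\,\alpha(K)/K$. For small $c$ we have $|n\cdot\partial_Ig|\ge\alpha(K)/2$ on $D_1$ for $0<|n|\le K$. Also $L^{-\nu}\le r\le C/L$, where $\nu$ depends only on the Diophantine exponent. The perturbation has size $\mu_0=O(L^{-M})$, and we choose $M$ large in terms of $N$ and $\nu$.

Apply Lemma 1 $\lceil3L\rceil$ times. At each step add $P_0$ to $g$, set $P_{>K}$ aside, and continue with $P_+$. The bound on the perturbation falls by a factor $e$ at each step. Hence the total change of $g$ is $O(\mu_0)$, which preserves the bounds on the divisors and the Hessian. The composed map tends to the identity in $C^1$ and moves points by $o(r)$. The terms set aside therefore sum to $O(L\varepsilon^4)$ on $D_{1/2}$. We arrive at
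$$H=\tilde g(I,\tau)+O(\varepsilon^3)\quad\text{on }D_{1/2},\qquad \partial_I^2\tilde g=\partial_I^2g(0,0)+o(1)\quad\text{on }D_{1/4}.$$

The orbit starts with $|I|=o(r)$ and stays in $D_{1/4}$ for $\tau<r/4$. With $G=\int_0^\tau B$, the inequalities (3) hold with $m=\varepsilon^{1/2}$. Lemma 2(i) with $\ell_0=\varepsilon$ gives (4), with $\bar A=S/\tau$ and error $O(\varepsilon^{1/2}(1+t))$.

Since $k\le N$, the span of almost every frame meets the tangent space of the torus only at $0$. Lemma 3 then applies with a fixed $\gamma>0$. So $\mathrm{GALI}_k\ge c>\eta$ for $t<r/(4\varepsilon)$. ∎

### 4.2 Orbits of an instantaneously integrable system

Consider now (1). At $\tau=0$ put
$$x=(\omega_1,\dots,\omega_{N-1})/\omega_N,\qquad \dot x=\partial_\tau x,\qquad \hat y=(y,-y\cdot x)\quad(y\in\mathbb R^{N-1}).$$
For a lattice $\Lambda\subset\mathbb R^{N-1}\times\mathbb R$, let $T_1<T_2<\dots$ be the distinct positive values of
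$$-\frac{z}{y\cdot\dot x},\qquad (y,z)\in\Lambda\setminus\{0\},\quad\sigma_I(\hat y)<1.\tag{5}$$

**Theorem 2.** *Assume (H1) and (H2), and let the initial point have a bounded density with compact support. Put $Q=L/2$. For every $J$,*
$$\varepsilon Q^N(t_1,\dots,t_J)\longrightarrow(T_1,\dots,T_J)\quad\text{in distribution}.$$
*Here $I$ is the initial action, and $\Lambda$ is an independent Haar-random lattice of covolume one. Almost surely all $T_j$ are finite and positive.*

*For $N=2$, the variable*
$$\Theta=\frac{\varepsilon L^2\,|\omega_1\dot\omega_2-\omega_2\dot\omega_1|}{4\,\sigma_I(\omega_2,-\omega_1)^2}\;t_1$$
*has the universal limit law*
$$\Pr(\Theta\le s)\longrightarrow\frac6{\pi^2}\iint_{\xi,\xi'\le1<\xi+\xi'}\min\Big(s,\frac1{\xi\xi'}\Big)d\xi\,d\xi' .\tag{6}$$
*The right side equals $3s/\pi^2$ for $0\le s\le1$.*

The condition $\sigma_I(\hat y)<1$ selects the resonances whose Fourier coefficient exceeds $\sqrt\varepsilon$. The proof shows that each of these causes exactly one reset, and that the others cause none.

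*Proof.* **Step 1: the lattice of resonances.** Let $I_0$ be the initial action, and evaluate $x$ at $I_0$. Write $n=(n',n_N)$ and define
$$\Lambda_\varepsilon=\big\{\big(n'/Q,\ Q^{N-1}(n_N+n'\cdot x)\big):n\in\mathbb Z^N\big\}.$$
Whenever $x$ has an absolutely continuous law, $\Lambda_\varepsilon$ converges in distribution to a Haar-random lattice [14, section 5]. By (H1) this applies here. It also applies after weighting the density by any nonnegative continuous function of $I_0$. Hence $(I_0,\Lambda_\varepsilon)\to(I,\Lambda)$ jointly, with independent limits.

Call $(I,\Lambda)$ *generic* if $\omega_N\ne0$ and:

- every nonzero $(y,z)\in\Lambda$ has $z\ne0$, $y\cdot\dot x\ne0$ and $\sigma_I(\hat y)\ne1$;
- non-parallel lattice vectors have different ratios $z/(y\cdot\dot x)$;
- all $T_j$ are finite.

By (H1), $\dot x\ne0$ almost surely. The first two conditions then exclude countably many null subsets of $SL(N,\mathbb R)$. For the third, a Haar-random lattice misses a set of volume $V$ with probability at most $C/V$ [17, Theorem 2.2]. For every $s$, the region where $\sigma_I(\hat y)<1$ and $-z/(y\cdot\dot x)>s$ has infinite volume. So almost every pair is generic.

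Let $n_j$ be a primitive integer vector realizing $T_j(I_0,\Lambda_\varepsilon)$. For $j\le J$ it exists with probability tending to one.

**Step 2: exceptional events.** We work in a fixed short interval of $\tau$, in which the orbits remain in a compact set where $\partial_I^2h$ is invertible. Put $\gamma=\eta^{1/(4k)}+1/L$ and $A_0=\partial_I^2h(I_0,0)$.

We require two properties of the frame chosen at time $t_{j-1}$, for $j\le J$. Its $\delta I$-components must form a matrix with smallest singular value at least $\gamma$. Each column $v$ of this matrix must satisfy
$$|n_j\cdot A_0v|\ge\gamma|n_j|.\tag{7}$$
The frame is uniform and independent of the past, $k\le N$, and $\gamma\to0$. So both properties hold with probability tending to one.

Next let $Z_n$ be the set of $(I,\varphi,\tau)$ where $|n\cdot\omega|<\varepsilon^{2/3}$ and, for at least one sign,
$$\big|\mathrm{Re}\big(f_ne^{in\cdot\varphi\pm i\pi/4}\big)\big|<2e^{-\sqrt L}|f_n| .$$
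Its measure is at most $C\varepsilon^{2/3}e^{-\sqrt L}$. By Liouville's theorem the density of the ensemble stays bounded. By Markov's inequality, the probability of spending slow time at least $\varepsilon^{2/3}L^{-2}$ in some $Z_n$ with $0<|n|\le L^2$ is $O(L^{2N+2}e^{-\sqrt L})$. We exclude this event too.

By Skorokhod's representation theorem, it now suffices to prove a deterministic statement. *Along a sequence $\varepsilon\to0$, suppose that $(I_0,\Lambda_\varepsilon)$ converges to a generic pair $(I_\infty,\Lambda)$ and that no exceptional event occurs. Then $\varepsilon Q^Nt_j\to T_j(I_\infty,\Lambda)$ for $j\le J$.*

**Step 3: normal form.** Choose $\bar T\in(T_J,T_{J+1})$. We study the window $0\le\tau\le\bar TQ^{-N}$, and take $r=5\bar TQ^{-N}$. Let
$$R=\{0<|n|\le K:\ |n\cdot\omega(I_0,0)|\le C_2Q^{1-N}\}.$$
For large $C_1$ and $C_2$, this set contains $n_1,\dots,n_J$, and all other $0<|n|\le K$ satisfy $|n\cdot\omega|\ge Q^{1-N}$ on $D_1$.

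The points of $\Lambda_\varepsilon$ corresponding to $R$ lie in a fixed bounded set. So $R$ has bounded cardinality, and each $n\in R$ corresponds, up to $o(1)$, to a nonzero point $(y,z)\in\Lambda$. For this point $n/Q=\hat y+o(1)$.

Put $F_n=e^{-\sigma_{I_\infty}(n)}$. By genericity, every $n\in R$ has $F_n\le\varepsilon^b$ and is of one of two kinds:
$$\text{passive: }F_n\le\varepsilon^{1/2+b},\qquad\text{active: }F_n\ge\varepsilon^{1/2-b}.$$

Apply Lemma 1 to $h+\varepsilon f$, and then once more to the resulting $P_+\lesssim\varepsilon^2$. The $R$-harmonics of $P_+$ are $O(\varepsilon^{2+b})$ on $D_{1/2}$, because $|n|\ge cQ$ on $R$. The second map changes $\varepsilon f_R$ by $\lesssim\varepsilon^3$. Hence on $D_{1/2}$
$$H=g(I,\tau)+\varepsilon\sum_{n\in R}f_n(I,\tau)e^{in\cdot\varphi}+O(\varepsilon^{2+b}),\qquad g=h+O(\varepsilon).\tag{8}$$
The new variables differ from the old ones by $\lesssim\varepsilon$ in $C^1$.

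By (H2) and Cauchy's estimates, $I'=O(\varepsilon^b)$, so the orbit stays in $D_{1/4}$. Along it, $f_n$ and $df_n/d\tau$ are $\lesssim F_n$, and $A=A_0+O(L^{-N})$. The phases $\theta_n=n\cdot\varphi$ satisfy $\varepsilon\theta_n'=n\cdot H_I$, and therefore
$$\varepsilon\theta_n''=n\cdot\partial_\tau\partial_Ig+O(\varepsilon^b),\qquad Q^{N-1}\varepsilon\,\theta_n'(sQ^{-N})=\omega_N(z+s\,y\cdot\dot x)+o(1).\tag{9}$$
Here we used $\hat y\cdot\dot\omega=\omega_N\,y\cdot\dot x$. In particular, $|\theta_n''|$ is comparable to $Q/\varepsilon$.

Thus $\theta_{n_j}$ has a single stationary point $\tau_j$ in the window, and $Q^N\tau_j\to T_j$. Every active $n$ that is not a multiple of some $n_j$ has $|\varepsilon\theta_n'|\ge cQ^{1-N}$ throughout the window.

**Step 4: the kicks.** From (8),
$$E=O(\varepsilon^b),\qquad B=\varepsilon^{-1}\sum_{n\in R}nn^Tf_ne^{i\theta_n}+O(\varepsilon^b).$$
Van der Corput's lemma [18, chapter VIII] bounds $|\int fe^{i\theta}|$ by $C\lambda^{-1/2}(\sup|f|+\int|f'|)$ if $|\theta''|\ge\lambda$. If $\theta'$ is monotone and $|\theta'|\ge\lambda$, the same bound holds with $\lambda^{-1}$ in place of $\lambda^{-1/2}$. So on every subinterval
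$$\Big|\int f_ne^{i\theta_n}d\tau\Big|\lesssim\frac{\varepsilon F_n}{d+\sqrt\varepsilon},\tag{10}$$
where $d$ is the distance from the subinterval to the stationary point. For active $n$ without a stationary point, the bound is $\lesssim\varepsilon F_n$. Consequently, all terms not parallel to some $n_j$ contribute $O(\varepsilon^b)$ to $\int B$.

Let $\Gamma_j$ be the integral over the whole window of the terms of $B$ parallel to $n_j$. Put $\kappa_j=F_{n_j}/\sqrt\varepsilon$, so that $\varepsilon^{-b}\le\kappa_j\le\varepsilon^{-1/2}$. We claim that
$$\Gamma_j=\beta_j\,n_jn_j^T,\qquad|\beta_j|=\kappa_j\,\varepsilon^{o(1)}.\tag{11}$$

Take $n=n_j$ and $b<1/4$. By (9), $\theta_n''$ has relative variation $O(\varepsilon^b)$ within distance $\varepsilon^{1/4}$ of $\tau_j$. Within distance $\varepsilon^{1/2-b/4}$, the phase therefore differs from its quadratic Taylor polynomial by $\lesssim\varepsilon^{b/2}$. Using (10) outside that interval, we obtain
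$$\int f_ne^{i\theta_n}d\tau=\sqrt{2\pi/|\theta_n''|}\;f_ne^{i\theta_n\pm i\pi/4}\Big|_{\tau_j}+O\big(F_n\varepsilon^{1/2+b/5}\big).$$
Adding the term $-n$ gives twice the real part. Higher multiples of $n$ contribute $\lesssim\varepsilon^b\kappa_j$ to $\Gamma_j$.

Suppose that $|\mathrm{Re}(f_ne^{i\theta_n\pm i\pi/4})|<e^{-\sqrt L}|f_n|$ at $\tau_j$. For $|\tau-\tau_j|\le\varepsilon^{2/3}L^{-2}$ we have $|n\cdot\omega|<\varepsilon^{2/3}$, and the phase moves by $\lesssim\varepsilon^{1/3}$. By (H2), $|f_n|=F_n\varepsilon^{o(1)}$, so $f_n$ changes there by a relative amount $\lesssim\varepsilon^{2/3}$. The orbit would thus stay in $Z_n$ throughout this interval, which was excluded. Since $e^{-\sqrt L}=\varepsilon^{o(1)}$, this proves (11).

Now define
$$G(\tau)=\int_0^\tau B-\sum_{\tau_j<\tau}\Gamma_j .$$
Then $w=v-Gu$ jumps by $\Gamma_ju(\tau_j)$ at $\tau_j$. Between the jumps, (10) shows that (3) holds with
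$$m(\tau)=\varepsilon^b+\varepsilon^{-o(1)}\sum_{j\le J}\frac{F_{n_j}}{|\tau-\tau_j|+\sqrt\varepsilon}.$$
Put $d(\tau)=\min_j|\tau-\tau_j|+\sqrt\varepsilon$, and let $U_j$ be the part of the window where $\tau_j$ is the nearest crossing. Direct integration gives
$$md\lesssim\varepsilon^b,\qquad\int(m+m^2d)\lesssim\varepsilon^b,\qquad1+\int_{U_j}m^2\lesssim\varepsilon^b\kappa_j .\tag{12}$$

**Step 5: one reset for each kick.** We show by induction that
$$\tau_j<\varepsilon t_j\le\tau_j+L^{-N-1}.\tag{13}$$
Set $\tau_0=0$, $a=\varepsilon t_{j-1}$ and $a'=(\tau_{j-1}+\tau_j)/2$. Each vector of the new frame has $|u(a)|\le C\varepsilon$ and $w(a)=v(a)+O(\varepsilon^{1/2})$.

*On $[a,a']$* apply Lemma 2(i) with $\ell_0=\varepsilon$. Here $\ell\le d$, so $\zeta\lesssim\varepsilon^b$ and $|Gu|\lesssim\varepsilon^b$ by (12). This gives (4), with error $O(\varepsilon^b(1+t-t_{j-1}))$.

*On $[a',\tau_j]$* apply Lemma 2(ii). It gives
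$$u(\tau)=\Big(\int_a^\tau A\Big)v(a)+O(\varepsilon^b),\qquad|w|\lesssim\varepsilon^b\kappa_j,\qquad|v|\lesssim\varepsilon^{-1/2}.\tag{14}$$
Since $t-t_{j-1}\ge c\varepsilon^{-1}L^{-N}$ here, (4) holds with the same error.

Lemma 3 now yields $\mathrm{GALI}_k\ge c\gamma^{2k}\ge c\eta^{1/2}>\eta$. So there is no reset in $(a,\tau_j]$. Moreover $\gamma\ge1/L\gg L^{-N}$, so (7) and (14) give $|n_j\cdot u(\tau_j)|=\varepsilon^{o(1)}$ for each of the $k$ vectors.

*On $[\tau_j,\tau_j+L^{-N-1}]$* apply Lemma 2(i) after the jump, with $\ell_0=1/\kappa_j$. Then $Y\lesssim\kappa_j$, and $\zeta\lesssim\varepsilon^b$ by (12). Let $S$ be the integral of $A$ over this interval. At its endpoint every vector satisfies
$$u=\beta_j\big(n_j\cdot u(\tau_j)\big)\,Sn_j+O(\varepsilon^b\kappa_j),\qquad|v|\lesssim\kappa_j .$$
By (11), the main term has length $\kappa_j\varepsilon^{o(1)}$. Since $\delta\varphi=u/\varepsilon$, all $k$ vectors lie within an angle $O(\varepsilon^b)$ of the line spanned by $(Sn_j,0)$. Without a reset, the index would then be $O(\varepsilon^b)<\eta$. This proves (13), and hence the convergence.

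**Step 6: two degrees of freedom.** In (5), rescale $y$ by $\sigma_I(1,-x)$ and $z$ by its inverse. This preserves Haar measure, as does $z\mapsto-z$. Hence $\Theta$ converges to the least positive value of $z/y$ over lattice points with $|y|<1$.

Apply Step 1 with $x$ uniform in $[0,1]$. It shows that this is also the limit law of $Q^2$ times the distance from $x$ to the preceding Farey fraction of order $Q$. That law is classical [19, 20]. For integer $Q$, the Farey gaps have lengths $1/(qq')$, where $(q,q')$ runs over the coprime pairs with $q,q'\le Q<q+q'$. The probability in question is therefore $\sum\min(sQ^{-2},1/(qq'))$. Coprime pairs have density $6/\pi^2$, which gives (6). ∎

### 4.3 Global dynamics

Let the initial point have a bounded density with compact support. As in [3], declare an orbit chaotic if $t_1\le\Delta t$. Let $\mathcal P_\varepsilon$ be the probability of this event.

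**Theorem 3.** *(a) Assume (H0), and let*
$$\Delta t/\ln(1/\eta)\to\infty,\qquad\varepsilon L^N\Delta t\to0 .$$
*Then the probability that the initial point lies in $\mathcal C\cup\mathcal R$ and is misclassified tends to zero. In particular, if $\mathcal C\cup\mathcal R$ has full probability, then $\mathcal P_\varepsilon\to\Pr(\mathcal C)$.*

*(b) For the systems (1) satisfying (H1) and (H2), in which $\Pr(\mathcal C)=0$, we have $\mathcal P_\varepsilon\to0$ if and only if $\varepsilon L^N\Delta t\to0$. If $\varepsilon L^N\Delta t\to\infty$, then $\mathcal P_\varepsilon\to1$.*

*Proof.* (a) The points of $\mathcal C$ are covered by Theorem 1(a). In a bounded set of frequencies, those with $\alpha(K)<\delta K^{1-N}$ have measure at most
$$C\sum_{0<|n|\le K}\frac{\delta K^{1-N}}{|n|}\le C\delta .$$
By (H0), $K^{N-1}\alpha(K)$ is therefore bounded away from zero in probability on $\mathcal R$. Outside an event of arbitrarily small probability, the constants in Theorem 1(b) can be taken uniform, because $\alpha$ is decreasing. Thus $\varepsilon L^Nt_1$ is bounded away from zero in probability on $\mathcal R$, which proves (a).

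(b) By Theorem 2, $\varepsilon Q^Nt_1\to T_1$ with $0<T_1<\infty$ almost surely. It remains to see that $\Pr(T_1<s)>0$ for every $s>0$. For given $I$, this event consists of the lattices having a point in a nonempty open region. These form a nonempty open set, which has positive Haar measure. ∎

The same conclusions about correct or incorrect classification hold for a window starting at any fixed later slow time. One needs the hypotheses to hold at that time, and the ensemble to remain in a compact set. Indeed, Liouville's theorem preserves the bound on the density, and convergence in measure is uniform over densities with a common bound.

## 5 Conclusions

For slow drift, a GALI reset is evidence of chaos in the frozen system when it comes quickly. Chaotic orbits reset after a time $\ln(1/\eta)/\Sigma_k$, which answers in this limit the question about decay rates raised in [3]. Orbits on KAM tori typically wait at least a time of order $\varepsilon^{-1}L^{-N}$. Any window well between these two scales gives a consistent classification.

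Beyond the second scale the index also responds to resonance crossings. The stretching it then detects is real, but it occurs in systems whose frozen LEs all vanish. In particular, a window covering a fixed fraction of the parameter change can report a chaotic fraction tending to one when the frozen fraction is zero.

The results have three limitations.

1. They are asymptotic under (2). They do not show that the particular percentages in [3], computed with $\eta=10^{-8}$ and a moderate drift rate, are wrong.
2. The Ferrers potential of [3] is analytic except on the surface of the bar. Theorem 1(b) applies to tori that avoid this surface, while the proof of Theorem 1(a) needs only $C^3$ smoothness. We do not claim (H1) or (H2) for that model.
3. Orbits outside $\mathcal C\cup\mathcal R$ are not classified.
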